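\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\HS{{\rm HS}}
\def\N{{\mathcal N}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\one{{\mathbf 1}}
\def\vv{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Deviations of intermediate singular values]{Optimal deviation bounds for intermediate singular values of random matrices}
\author{Claude}
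\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ matrix whose columns are independent, isotropic and satisfy the Hanson--Wright inequality. This includes all matrices with independent standardized sub-gaussian entries. For $l\le n/2$ and every $u>0$ we show that
\[
\P\Big(|s_{n+1-l}(A)-\gamma_l|>\frac{u}{\sqrt n}\Big)\le 2\exp\Big(-\frac{cu^2}{\log(2+l/u)}\Big),
\]
where $\gamma_l\approx \pi l/(2\sqrt n)$ is the Marchenko--Pastur quantile. The exponent is optimal. We also obtain bounds for the remaining indices and for rectangular matrices of any shape.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $N\times n$ matrix, $N\ge n$, with singular values $s_1(A)\ge\dots\ge s_n(A)$. When $N=n$ and the entries are independent with mean $0$ and variance $1$, one expects $s_{n+1-l}(A)$ to be of order $l/\sqrt n$. Szarek \cite{Sz} proved this for gaussian matrices, with failure probability $Ce^{-cl^2}$. For i.i.d.\ sub-gaussian entries, the lower bound holds with the same probability by the work of Nguyen \cite{Ng}; see also \cite{LTT}.

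Less is known about the upper bound. The case $l=1$ was treated by Rudelson and Vershynin \cite{RV1} and by Nguyen and Vu \cite{NV2}. Litvak, Tikhomirov and Tomczak-Jaegermann \cite{LTT} then obtained $\P(s_n(A)\ge t/\sqrt n)\le2e^{-ct^2}$. For general $l$, Wei \cite{Wei} proved that
\begin{equation}\label{wei}
\P\Big(s_{n+1-l}(A)>\frac{Ctl}{\sqrt n}\Big)\le e^{-ctl},\qquad t>1,
\end{equation}
for i.i.d.\ sub-gaussian entries with an additional condition on their L\'evy concentration function. Fernandez and Polavarapu \cite{FP} recently extended \eqref{wei} to heavy-tailed entries, for $l\le(1-\delta)n$ and with exponent $\min(tl,n)$. Both exponents are linear in $l$, and both results locate the singular value only up to a constant factor.

Local Marchenko--Pastur laws give a more precise location. See \cite{PY}, the papers \cite{CMS,KM} for the hard edge, and \cite{MM} and its references for columns with dependent coordinates. They do not give gaussian tails on the scale of the fluctuations. Dallaporta \cite{Da} found variance bounds of the right order when four moments match the gaussian ones. The tail bounds closest to ours concern other models. Bourgade, Mody and Pain \cite{BMP} proved a local law with gaussian tails for $\beta$-ensembles. Bourgade, Lopatto and Zeitouni \cite{BLZ} proved a sharp gaussian tail for bulk eigenvalues of Wigner matrices, for deviations of $O(\log n)$ spacings.

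We prove a single inequality that covers all indices and all deviations inside the spectrum. To state it, we need the following quantities.

\begin{definition}
Let $x^\pm=(\sqrt N\pm\sqrt n)^2$. For $s\ge0$, let $\N(s)$ be the number of indices $i\le n$ with $s_i(A)\le s$, and put
\[
F(s)=\int_0^{s^2}\frac{\sqrt{((x^+-t)(t-x^-))_+}}{2\pi t}\,dt,\qquad \ell(s)=\min(F(s),n-F(s)).
\]
For $0\le y\le n$, the quantile $\gamma_y\in[\sqrt{x^-},\sqrt{x^+}]$ is defined by $F(\gamma_y)=y$.
\end{definition}

If $N=n$, then $F(s)=\frac1\pi\int_0^s\sqrt{(4n-t^2)_+}\,dt$ and $\gamma_l=\frac{\pi l}{2\sqrt n}(1+O(l^2/n^2))$.

\begin{assumption}\label{hw}
The columns $X_1,\dots,X_n\in\mathbb R^N$ of $A$ are independent, and $\E X_jX_j^T=I$. For every real symmetric matrix $M$, every $j$ and every $t>0$,
\[
\P\big(|X_j^TMX_j-\Tr M|>t\big)\le2\exp\Big(-\min\Big(\frac{t^2}{K^2\|M\|_\HS^2},\frac t{K\|M\|}\Big)\Big).
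\]
\end{assumption}

\begin{remark}
By the Hanson--Wright inequality \cite{RV2}, the assumption holds if the entries are independent with mean $0$, variance $1$ and bounded $\psi_2$-norms. They need not be identically distributed, and no condition on the concentration function is required. It also holds for centered isotropic columns with the convex concentration property \cite{Ad}, whose coordinates may be dependent.
\end{remark}

Our main result is the following.

\begin{theorem}{\rm (Deviation bound for every singular value)}\label{main}
Let $A$ satisfy Assumption \ref{hw}. There is $c>0$, depending only on $K$, such that for all $s\ge0$ and $u>0$,
\begin{equation}\label{count}
\P\big(|\N(s)-F(s)|\ge u\big)\le2\exp\Big(-\frac{cu^2}{\log(2+\ell(s)/u)}\Big).
\end{equation}
In particular, let $1\le l\le n$ and $\hat l=\min(l,n-l)$. Each of the events
\[
\{s_{n+1-l}(A)>\gamma_{l+u}\}\quad(u\le n-l),\qquad \{s_{n+1-l}(A)\le\gamma_{l-u}\}\quad(u\le l)
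\]
has probability at most $2\exp(-cu^2/\log(2+\hat l/u))$.
\end{theorem}

The logarithm in \eqref{count} cannot be improved.

\begin{theorem}{\rm (Sharpness)}\label{sharp}
Consider a sequence of matrices satisfying Assumption \ref{hw} with a common $K$, and thresholds $s$ with $\ell=\ell(s)\to\infty$.
\begin{enumerate}
\item The variable $\pi(\N(s)-F(s))/\sqrt{\log\ell}$ converges to a standard normal variable, in distribution and with all moments.
\item Let $u/\sqrt{\log\ell}\to\infty$. Suppose that $u=\ell^{o(1)}$, or that the matrices are standard gaussian and $u=o(\ell)$. Then, for either sign,
\[
\P\big(\pm(\N(s)-F(s))\ge u\big)=\exp\Big(-(1+o(1))\frac{\pi^2u^2}{2\log(\ell/u)}\Big).
\]
\end{enumerate}
\end{theorem}

For square matrices we also treat the thresholds above the spectrum.

\begin{theorem}{\rm (Upper bound beyond the edge)}\label{edge}
Let $N=n$ and let $A$ satisfy Assumption \ref{hw}. For $1\le m\le n$ and $s\ge2\sqrt n$,
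\[
\P(s_m(A)>s)\le2\exp\big(-c\,m\,s^{1/2}(s-2\sqrt n)^{3/2}\big),
\]
where $c>0$ depends only on $K$.
\end{theorem}

In the form of \eqref{wei}, these results read as follows.

\begin{corollary}{\rm (Singular values of a square matrix)}\label{square}
Let $N=n$ and let $A$ satisfy Assumption \ref{hw}. For all $1\le l\le n$ and $t\ge3$,
\begin{equation}\label{sq1}
\P\Big(s_{n+1-l}(A)>\frac{tl}{\sqrt n}\Big)\le2\exp\Big(-ct^2l^2\,\frac{n+1-l}n\Big).
\end{equation}
For all $1\le l\le n/2$ and $u>0$,
\begin{equation}\label{sq2}
\P\Big(|s_{n+1-l}(A)-\gamma_l|>\frac u{\sqrt n}\Big)\le2\exp\Big(-\frac{cu^2}{\log(2+l/u)}\Big).
\end{equation}
Here $c>0$ depends only on $K$.
\end{corollary}

\begin{remark}
Since $l(n+1-l)\ge n$, the bound \eqref{sq1} implies \eqref{wei}. For $l\le n/2$ it has the exponent $l^2$ suggested in \cite{Wei}. In that range $t^2l^2$ is the right order, because a gaussian matrix satisfies $\P(s_n\ge t/\sqrt n)\ge e^{-Ct^2}$ for $t\ge C$ (see \cite{LTT}). Integrating \eqref{sq2} gives $\E(s_{n+1-l}(A)-\gamma_l)^2\le C\log(l+1)/n$.
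\end{remark}

\begin{remark}
For non-gaussian matrices we identify the constant in the exponent only when $u=\ell^{o(1)}$. We do not treat the heavy-tailed matrices of \cite{FP}.
\end{remark}

Section 2 collects the preliminary facts, and Section 3 proves Theorem \ref{main}. Theorem \ref{edge} is proved in Section 4. Theorem \ref{sharp} and Corollary \ref{square} are deduced in Section 5.

\section{Notation and Preliminaries}

The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $K$. A probability bound $Ce^{-cx}$ can be replaced by $2e^{-cx}$ after decreasing $c$. We write $\|\cdot\|_p$ for the $L_p$-norm, $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$ for the sub-exponential and sub-gaussian norms, and $|\cdot|$ for the Euclidean norm. Logarithms are principal, and $\C_+$ is the upper half-plane. Real and imaginary parts of matrices are taken entrywise. We also use the following notation.
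\begin{itemize}
\item $\E_j$ is the expectation conditional on $X_1,\dots,X_j$. A sequence is predictable if its $j$th term depends only on $X_1,\dots,X_{j-1}$.
\item $S_j=\sum_{i\le j}X_iX_i^T$ and $T_j(z)=\Tr(S_j-z)^{-1}$. Recall the rank-one bound $|T_j(z)-T_{j-1}(z)|\le1/|\im z|$.
\item $q_j(M)=X_j^TMX_j-\Tr M$.
\item $\K_j$ is the deterministic quadratic form $M\mapsto\E q_j(M)^2-2\Tr M^2$ on real or complex symmetric matrices. It vanishes if $X_j$ is standard gaussian.
\end{itemize}

\subsection{The Marchenko--Pastur law}
For $0\le j\le n$ put $x_j^\pm=(\sqrt N\pm\sqrt j)^2$. Let $\mu_j$ consist of an atom of mass $N-j$ at $0$ and the density $\sqrt{(x_j^+-t)(t-x_j^-)}/(2\pi t)$ on $[x_j^-,x_j^+]$. Its total mass is $N$. For $z\in\C_+$, its Stieltjes transform $w_j(z)=\int(t-z)^{-1}d\mu_j(t)$ is the unique solution $w\in\C_+$ of
\begin{equation}\label{mp}
z=-\frac Nw+\frac j{1+w}=N+j-\frac Nv-jv,\qquad v=\frac w{1+w}.
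\end{equation}

Given $z\in\C_+$, let $w=w_n(z)$ and $\delta=1/(1+w)=1-v$. The \emph{characteristic} ending at $z$ is the sequence $z_j=z-(n-j)\delta\in\C_+$. By \eqref{mp}, $w_j(z_j)=w$ for all $j$. Put
\[
\eta_j=\im z_j,\quad k_j=\eta_j\im w,\quad k=k_n,\quad \beta_j=\delta/\eta_j,\quad h_j=k_j|\beta_j|^2.
\]
Since $\im\delta=-|\delta|^2\im w$ and $|\delta|\im w\le1$, we have
\begin{equation}\label{scales}
k_{j-1}=(1+h_j)k_j,\qquad h_j\le|\beta_j|\le1/k_j .
\end{equation}
When $k\ge2$, a sum $\sum h_jf(k_j)$ with $f$ a power function is therefore bounded by a constant times the corresponding integral $\int f(t)\,dt/t$. We use this without further comment. For example, $\sum_{i\le j}|\beta_i|^2\le C/k_j$. Finally, put
\[
\sigma_j=\delta^2w_j'(z_j),\qquad \bar d_j=\frac{h_j-\re\sigma_j}2,\qquad V=\log\frac{|N-nv^2|}{N-n|v|^2}.
\]
The following deterministic facts are proved in the appendix.

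\begin{proposition}\label{det}
\begin{enumerate}
\item If $k\ge2$, then $\sum_{j=1}^n(h_j-\sigma_j)=V+O(1)$.
\item There is $k_*>0$, independent of $j$, with $\bar d_j\asymp h_j\min(1,k_*/k_j)^2$.
\item $\int\log(t-z_j)\,d\mu_j(t)=N\log(N/w)+j(\log(1+w)-v)$.
\item If $0<y\le\ell(s)/2$, then some $z\in\C_+$ with $\re z=s^2$ has $k\asymp y$ and $V=\log(\ell(s)/y)+O(1)$.
\end{enumerate}
\end{proposition}

\subsection{Concentration inequalities}
Symmetrizing and separating real and imaginary parts, we obtain from Assumption \ref{hw} that, for every complex matrix $M$,
\begin{equation}\label{hwp}
\|q_j(M)\|_p\le C\big(\sqrt p\,\|M\|_\HS+p\|M\|\big),\qquad p\ge1 .
\end{equation}
In particular $\E\langle X_j,e\rangle^4\le C|e|^4$ and $|\K_j(M)|\le C\|M\|_\HS^2$. We use Bernstein's inequality in the following standard form.

\begin{lemma}\label{bern}
\begin{enumerate}
\item Suppose $\|\xi\|_p\le\alpha\sqrt p+rp$ for all $p\ge1$. Then for complex $\lambda$ with $|\lambda|\le c/r$,
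\[
\log\E\exp\re\big(\lambda(\xi-\E\xi)\big)\le C|\lambda|^2(\alpha^2+r^2).
\]
\item Let $\xi_j$ be martingale differences satisfying this hypothesis conditionally, with predictable parameters $\alpha_j$ and $r_j\le r$. For $0\le\lambda\le c/r$,
\[
\P\Big(\exists j:\ \Big|\sum_{i\le j}\xi_i\Big|\ge t,\ \sum_{i\le j}(\alpha_i^2+r_i^2)\le\nu\Big)\le4e^{-\lambda t/2+C\lambda^2\nu}.
\]
If the conditional $\psi_1$-norms of the $\xi_j$ are bounded by deterministic numbers $r_j$, then $\|\sum\xi_j\|_{\psi_1}\le C(\sum r_j^2)^{1/2}$.
\end{enumerate}
\end{lemma}

Part (1) follows by expanding the exponential. Part (2) follows from the maximal inequality for the exponential supermartingales with parameters $\pm\lambda$ and $\pm{\rm i}\lambda$.

\section{Proof of Theorem \ref{main}}

We first describe the plan. We add the columns one at a time and move the spectral parameter along a characteristic. This represents $\N(s)-F(s)$, up to a small error, as a martingale whose increments are quadratic forms. Following a resolvent through rank-one updates comes from the barrier method \cite{BSS,SV,CT}. Characteristics were used to prove local laws in continuous time in \cite{HL,SW}. The martingale expansion of a log-determinant goes back to Girko; see \cite{NV1}.

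Three points allow us to avoid all losses. First, in the recursion for the trace of the resolvent, the variance of the noise is controlled by the damping (Step 1). Second, this yields an inequality $\Lambda\le C\Lambda^{2/3}$ for the best sub-gaussian constant $\Lambda$ in the local law (Step 2). Third, the unknown forms $\K_j$ are small when evaluated on resolvents, so independence within a column is not needed (Step 3).

\medskip\noindent{\bf Claim.} {\it Let $s\ge0$, and let $z\in\C_+$ have $\re z=s^2$ and $k\ge C$. There are predictable real symmetric matrices $M_j$ with $\|M_j\|\le C/k_j$ and $d_j:=\|M_j\|_\HS^2\le Ch_j$ such that the following holds for $\M=\sum_{j=1}^nq_j(M_j)$. With probability at least $1-Ce^{-ck^2}$,
\begin{gather*}
\big|\pi(\N(s)-F(s))+\M\big|\le Ck,\\
\Big|2\sum_jd_j-V\Big|\le C,\qquad\sum_j|\K_j(M_j)|\le C\log k .
\end{gather*}}

\begin{proof}[Proof of Theorem \ref{main}]
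Write $\ell=\ell(s)$. We may assume $C\le u\le n$, since \eqref{count} is trivial otherwise.

Suppose first that $u\le\ell$. Choose $z$ by Proposition \ref{det}(4), with $y$ a small constant multiple of $u$, so that the error $Ck$ in the claim is at most $u$. Put $L=\log(2+\ell/u)$. Then
\[
\P(|\N(s)-F(s)|\ge u)\le Ce^{-cu^2}+\P\Big(|\M|\ge2u,\ \sum_jd_j\le CL\Big).
\]
By \eqref{hwp} and Lemma \ref{bern}(2) with $\lambda=cu/L$, the last probability is at most $4e^{-cu^2/L}$.

If $u/2\le\ell<u$, apply the first case with $u/2$. If $\ell=F(s)<u/2$, the event in \eqref{count} forces $\N(s)\ge u$. Then $\N(\gamma_{u/2})-F(\gamma_{u/2})\ge u/2$, and the first case applies at $\gamma_{u/2}$. If $\ell=n-F(s)<u/2$, use $\gamma_{n-u/2}$ in the same way. This proves \eqref{count}.

The two events in the theorem imply $\N(\gamma_{l+u})<l$ and $\N(\gamma_{l-u})\ge l$ respectively. Since $\ell(\gamma_{l\pm u})\le\hat l+u$, their bounds follow from \eqref{count}.
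\end{proof}

\begin{proof}[Proof of the claim]
Steps 1--3 apply to any characteristic for which $k$ exceeds a large constant. Put
\[
R_j=(S_j-z_j)^{-1},\qquad Y_j=\eta_j(\Tr R_j-w).
\]
Then $R_0=(w/N)I$ and $Y_0=0$. Let $\chi_j$ be the indicator of the event that $|Y_{i-1}|\le\frac1{10}k^{3/4}k_i^{1/4}$ for all $i\le j$. Define the predictable quantities
\[
G_j=\eta_j(S_{j-1}-z_j)^{-1},\quad b_j=\frac1{\eta_j+\Tr G_j},\quad B_j=b_jG_j,\quad M_j=\chi_j\im B_j .
\]

\step{Step 1. Adding one column.}
Fix $j$, condition on $X_1,\dots,X_{j-1}$, and suppose $\chi_j=1$. We drop the index $j$ from $X,q,G,B,b,\beta,h,d$. Put
\[
y=1+|Y_{j-1}|,\qquad\tilde Y=\Tr G-\eta_jw,\qquad\tau_p=\Tr G^p .
\]

\step{Step 1.1. Size estimates.}
The matrix $G$ is symmetric and normal, with $\|G\|\le1$ and $\im G=G\bar G$. Hence $\|G\|_\HS^2=k_j+\im\tilde Y$. From $z_j-z_{j-1}=\delta$ and the Sherman--Morrison formula,
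\begin{equation}\label{sm}
\begin{gathered}
\eta_jR_{j-1}=G(1+\beta G)^{-1},\qquad\eta_jR_j=G-\Delta,\\
\Delta=\frac{GXX^TG}{\eta_j+X^TGX}=\frac{b\,GXX^TG}{1+q(B)} .
\end{gathered}
\end{equation}
The matrix $\Delta$ has rank at most one. Its norm is at most $1$, because $\im X^TGX=|GX|^2$.

The first identity gives $|\tilde Y|\le|Y_{j-1}|+2|\beta|(k_j+|\tilde Y|)$. So $|\tilde Y|\le2|Y_{j-1}|+4\le k_j/2$. Since $b=\beta/(1+\beta\tilde Y)$, we obtain from \eqref{scales} that
\begin{equation}\label{size}
\begin{gathered}
\|G\|_\HS^2\le2k_j,\qquad|b|\le2|\beta|,\qquad|b-\beta|\le C|\beta|^2y,\\
\|B\|_\HS^2=h+O(|\beta|^2y),\qquad\Tr B^2=\beta^2\tau_2+O(|\beta|^2y).
\end{gathered}
\end{equation}
In particular $\|B\|\le2|\beta|$ and $\|B\|_\HS^2\le Ch$. This gives the bounds on $M_j$ in the claim.

\step{Step 1.2. The noise.}
Put $H=bG^2-b^2\tau_2G$. We show that
\begin{equation}\label{key}
\|H\|_\HS^2=\|\im B\|_\HS^2=d .
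\end{equation}
Let $B(\zeta)=(S_{j-1}-\zeta)^{-1}/(1+T_{j-1}(\zeta))$, so that $B=B(z_j)$ and $H=\eta_jB'(z_j)$. The real rational function $T_{j-1}/(1+T_{j-1})$ maps $\C_+$ into itself and vanishes at infinity. It is therefore the Stieltjes transform of a finite positive measure $\nu$. Taking its divided difference and using the resolvent identity, we get
\[
\Tr B(\zeta)B(\zeta')=\int\frac{d\nu(t)}{(t-\zeta)(t-\zeta')}.
\]
It follows that both norms in \eqref{key} equal $\eta_j^2\int|t-z_j|^{-4}d\nu(t)$.

By \eqref{sm},
\[
\Tr\Delta=b\tau_2+\Gamma,\qquad\Gamma=\frac{q(H)}{1+q(B)}=q(H)-q(B)\Gamma .
\]
We have $|b\tau_2|\le|b|\im\Tr G\le1$, so $|\Gamma|\le2$ and $\|H\|\le4|\beta|$. Let $Z=|q(B)|+|q(H)|$. Then $|\Gamma|\le2\min(1,Z)$. By \eqref{hwp} and $h\le|\beta|$, we have $\|Z\|_p\le C(\sqrt{p|\beta|}+p|\beta|)$. Considering the cases $p|\beta|\le1$ and $p|\beta|>1$ gives
\begin{equation}\label{min}
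\|\min(Z,Z^2)\|_p\le Cp|\beta| .
\end{equation}
Also $\Gamma=q(H)-q(B)q(H)+q(B)^2\Gamma$ and $\|Z\|_3\le C\sqrt h$. Hence
\begin{equation}\label{gamma}
\|\Gamma\|_p\le C\big(\sqrt{pd}+p|\beta|\big),\qquad|\E\Gamma|\le C\big(\sqrt{hd}+h^{3/2}\big).
\end{equation}

\step{Step 1.3. The damping.}
We have $Y_j=\tilde Y-b\tau_2-\Gamma$. Expanding $(1+\beta G)^{-1}$ in \eqref{sm} and using \eqref{scales} and \eqref{size}, we find
\[
\tilde Y-\beta\tau_2=(1-h)Y_{j-1}-b^2\tau_3+O(|\beta|^2y).
\]
In particular $\tilde Y=Y_{j-1}+b\tau_2+O(hy)$. Since $\beta-b=\beta b\tilde Y$,
\[
(\beta-b)\tau_2=b^2\tau_2\tilde Y+O(|\beta|^2y^2)=Y_{j-1}\Tr B^2+b^3\tau_2^2+O(|\beta|^2y^2).
\]
Add the two displays and note that $b^2\tau_3-b^3\tau_2^2=\Tr BH=O(\sqrt{hd})$. This gives
\[
Y_j=(1+g)Y_{j-1}-\Gamma+O\big(\sqrt{hd}+|\beta|^2y^2\big),
\]
where $g=\Tr B^2-\|B\|_\HS^2=2{\rm i}\Tr(B\im B)$. Thus $\re g=-2d$ and $|g|^2\le Chd$.

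\step{Conclusion of Step 1.}
Put $\xi_j=\E_{j-1}\Gamma-\Gamma$ and $g_j=g$ if $\chi_j=1$, and $\xi_j=g_j=0$ otherwise. On $\{\chi_j=1\}$,
\begin{equation}\label{rec}
\begin{gathered}
Y_j=(1+g_j)Y_{j-1}+\xi_j+r_j,\\
|r_j|\le C\big(\sqrt{h_jd_j}+h_jk_j^{-1/2}+|\beta_j|^2|Y_{j-1}|^2\big).
\end{gathered}
\end{equation}
Since $h_j\le1/k$ is small, we also have
\begin{equation}\label{damp}
|1+g_j|\le1-d_j,\qquad-\log|1+g_j|=2d_j+O(h_j^2).
\end{equation}

\step{Step 2. A sub-gaussian local law.}
Define
\[
\Lambda=1+\sup_{0\le j\le n,\ \zeta\in\C_+}\big\|\im\zeta\,\big(T_j(\zeta)-w_j(\zeta)\big)\big\|_{\psi_2}.
\]
The variables here are bounded by $2N$, so $\Lambda$ is finite. We show that $\Lambda\le C$.

\step{Step 2.1. Comparison of $d_j$ with $\bar d_j$.}
Put
\[
e_j=\chi_j\Big(\big|\|B_j\|_\HS^2-h_j\big|+\big|\Tr B_j^2-\sigma_j\big|\Big).
\]
On $\{\chi_j=1\}$ we have $2d_j=\|B_j\|_\HS^2-\re\Tr B_j^2$, so $|d_j-\bar d_j|\le e_j$. Moreover,
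\[
\beta_j^2\Tr G_j^2-\sigma_j=\beta_j^2\eta_j^2\,(T_{j-1}-w_j)'(z_j).
\]
On the circle $|\zeta-z_j|=\eta_j/2$, the rank-one bound gives $\|T_{j-1}(\zeta)-w_j(\zeta)\|_{\psi_2}\le C\Lambda/\eta_j$. By Cauchy's formula and \eqref{size},
\begin{equation}\label{ej}
\|e_j\|_{\psi_2}\le C\Lambda|\beta_j|^2=C\Lambda h_j/k_j .
\end{equation}

\step{Step 2.2. Solving the recursion.}
Let $1\le u\le c_0k$, where $c_0$ is a small constant. We show that
\begin{equation}\label{tail}
\P\big(\chi_n=1\text{ and }|Y_n|\le Cu\big)\ge1-Ce^{-cu^2}-2e^{-cu^3/\Lambda^2}.
\end{equation}
Let $\Pi_j=\prod_{i\le j}(1+g_i)$. By \eqref{damp}, $|\Pi_j|$ is non-increasing and $d_i/|\Pi_i|\le1/|\Pi_i|-1/|\Pi_{i-1}|$. Hence
\begin{equation}\label{tele}
\sum_{i\le j}d_i\,|\Pi_j/\Pi_i|\le1 .
\end{equation}
For an integer $m\ge1$, consider the martingale
\[
\Xi_j^{m}=\sum_{i\le j}a_i\xi_i,\qquad a_i=e^{-m}\Pi_i^{-1}\one\{|\Pi_i|\ge e^{-m}\}.
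\]
The $a_i$ are predictable and $|a_i|\le1$. By \eqref{tele}, $\sum|a_i|^2(d_i+|\beta_i|^2)\le C$. Apply Lemma \ref{bern}(2) with $\lambda=cu$, using \eqref{gamma}, and sum over $m$. With probability at least $1-Ce^{-cu^2}$,
\begin{equation}\label{good1}
\max_j|\Xi_j^m|\le u+|m-V|\quad\text{for all }m\ge1 .
\end{equation}
By \eqref{ej}, $\|\sum\sqrt{k_j}\,e_j\|_{\psi_2}\le C\Lambda/\sqrt k$. So with probability at least $1-2e^{-cu^3/\Lambda^2}$,
\begin{equation}\label{good2}
\sum_j\sqrt{k_j}\,e_j\le u .
\end{equation}

Assume \eqref{good1} and \eqref{good2}, and let $\chi_j=1$. By \eqref{rec},
\[
Y_j=\sum_{i\le j}(\Pi_j/\Pi_i)(\xi_i+r_i).
\]
Choose $m$ with $e^{-m}\le|\Pi_j|\le e^{1-m}$. Then $m=2\sum_{i\le j}d_i+O(1)$ by \eqref{damp}. Proposition \ref{det} gives $V=2\sum_{i\le n}\bar d_i+O(1)$ and $\bar d_i\le Ch_i$. Hence $|m-V|\le C(u+\log(k_j/k))$. The terms with $\xi_i$ contribute at most $e|\Xi_j^m|$, so they obey a bound of the same form.

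For the terms with $r_i$, use $\sqrt{h_id_i}\le(h_i\bar d_i)^{1/2}+\sqrt{h_ie_i}$ and Proposition \ref{det}(2) to get
\[
\sqrt{h_id_i}\le C\Big(d_i+h_i\frac{k_*}{k_i}\one\{k_i>k_*\}+\frac{h_i}{\sqrt{k_i}}+\sqrt{k_i}\,e_i\Big).
\]
The first term is summed by \eqref{tele} and the last by \eqref{good2}. The other two have bounded sums. Therefore
\[
|Y_j|\le C_1u(k_j/k)^{1/4}+C\sum_{i\le j}|\beta_i|^2|Y_{i-1}|^2 .
\]
We now prove $|Y_j|\le2C_1u(k_j/k)^{1/4}$ by induction. If this holds for all smaller indices and $c_0$ is small, then $\chi_j=1$. The last term above is then at most $CC_1^2u^2/k\le C_1u$. This closes the induction and proves \eqref{tail}.

\step{Conclusion of Step 2.}
Write $Y(z)=\im z\,(T_n(z)-w_n(z))$ and $k(z)=\im z\,\im w_n(z)$. We check that, for all $z=x+{\rm i}\eta\in\C_+$ and $u\ge1$,
\begin{equation}\label{allz}
\P(|Y(z)|>Cu)\le Ce^{-cu^2}+2e^{-cu^3/\Lambda^2}.
\end{equation}
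This is \eqref{tail} if $u\le c_0k(z)$, and it is trivial if $u\ge c_0N$. Since $k(x+{\rm i}\eta)$ increases to $N$ with $\eta$, in the remaining case some $z'=x+{\rm i}\eta'$ with $\eta'>\eta$ has $k(z')=u/c_0$. For real $t$,
\[
\eta\Big|\frac1{t-z}-\frac1{t-z'}\Big|\le\frac{\eta'^2}{|t-z'|^2}=\eta'\im\frac1{t-z'} .
\]
Hence $|Y(z)|\le2|Y(z')|+2k(z')$, and \eqref{allz} follows from \eqref{tail} at $z'$.

The same argument applies to the first $j$ columns, for every $j\le n$. For $u\ge\Lambda^{2/3}$ we have $u^3/\Lambda^2\ge u^2/\Lambda^{4/3}$. Thus $\Lambda\le C\Lambda^{2/3}$, that is,
\begin{equation}\label{local}
\Lambda\le C .
\end{equation}
Now take $u=c_0k$ in \eqref{tail}, and note that $\|\sum e_j\|_{\psi_2}\le C/k$ by \eqref{ej}. With probability at least $1-Ce^{-ck^2}$,
\begin{equation}\label{omega}
\chi_n=1,\qquad|Y_n|\le Ck,\qquad\sum_je_j\le1 .
\end{equation}
On this event, Proposition \ref{det}(1) gives
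\begin{equation}\label{sums}
2\sum_jd_j=V+O(1),\qquad\sum_j\im\Tr B_j^2=O(1).
\end{equation}

\step{Step 3. The fourth moments of the columns.}
Put $\theta_j=(k/k_j)^{1/2}$. We show that, for every fixed $a\in\C$ with $|a|=1$,
\begin{equation}\label{fourth}
\big\|\chi_j\K_j(\re(aB_j))\big\|_{\psi_1}\le Ch_j\big(k_j/k_0+\theta_j\big).
\end{equation}
We work with the normalized resolvents and their increments,
\[
U_i=\frac{\sqrt{k_i}}{\im w}R_{i-1},\qquad J_i=\frac{\sqrt{k_i}}{\im w}(R_i-R_{i-1}).
\]
On $\{\chi_i=1\}$, \eqref{sm} and \eqref{size} give
\begin{equation}\label{UG}
\begin{gathered}
\|U_i\|_\HS\le C,\qquad\|U_i-k_i^{-1/2}G_i\|_\HS\le C|\beta_i|,\\
\|B_i-\beta_i\sqrt{k_i}\,U_i\|_\HS\le C\theta_i\sqrt{h_i}.
\end{gathered}
\end{equation}

\step{Step 3.1. Polynomials of the resolvent.}
Use the conventions of Step 1 at the index $i$. Note that $y/k_i\le C\theta_i$ and $k_i^{-1/2}\le\theta_i$. Put $D=k_i^{-1/2}\beta GXX^TG$ and $\hat\Delta=k_i^{-1/2}\Delta$. By \eqref{sm},
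\[
J_i=(1+\beta G)^{-1}\E D-\hat\Delta,\qquad\hat\Delta-D=(b/\beta-1)D-q(B)\hat\Delta .
\]
Here $\|\hat\Delta\|_\HS\le k_i^{-1/2}$, $\|\E D\|_\HS\le C|\beta|$ and $\|q(B)\|_{\psi_1}\le C\sqrt h$. Fix a matrix $M$ with $\|M\|_\HS\le1$. By \eqref{hwp}, the $\psi_1$-norms of $\|D\|_\HS$ and $\Tr MD$ are at most $C\sqrt h$ and $C|\beta|$ respectively. By the second identity, the same holds with $\hat\Delta$ in place of $D$. The two identities now give
\begin{gather*}
\|J_i\|_\HS\le Ck_i^{-1/2},\quad\big\|\,\|J_i\|_\HS\big\|_{\psi_1}\le C\sqrt h,\quad\E\|J_i+D\|_\HS^2\le C\theta_i^2h,\\
\|\Tr MJ_i\|_{\psi_1}\le C|\beta|,\qquad|\E\Tr MJ_i|\le C\big(|\beta|^2y+|\beta|\sqrt h\big)\le C\theta_ih .
\end{gather*}

Let $\Phi$ be a deterministic homogeneous polynomial of degree $m\in\{2,4\}$ on real symmetric matrices, with $|\Phi(M)|\le C\|M\|_\HS^m$. By polarization, its derivatives are bounded on Hilbert--Schmidt balls, uniformly in the dimension. Put $P=\re(aU_i)$ and $Q=\re(aD)$. By Taylor's formula and the estimates above, the variable $\Phi(P+\re(aJ_i))-\Phi(P)$ has conditional $\psi_1$-norm at most $C|\beta_i|$. Its conditional mean is
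\[
I_i+O(\theta_ih_i),\qquad\text{where }I_i=\tfrac12\E_{i-1}\Phi''(P)[Q,Q].
\]
Multiply these increments by $\chi_i(k_j/k_i)^{m/2}$ and sum over $i<j$. On $\{\chi_j=1\}$ the sum telescopes, by homogeneity. Since $\|R_0/\im w\|_\HS^2=1/k_0$, Lemma \ref{bern}(2) yields
\begin{equation}\label{poly}
\begin{split}
\big\|\chi_j\Phi(\re(aU_j))\big\|_{\psi_1}\le{}&C\Big(\frac{k_j}{k_0}\Big)^{m/2}+C\theta_j\\
&+\sum_{i<j}\Big(\frac{k_j}{k_i}\Big)^{m/2}\|\chi_iI_i\|_{\psi_1}.
\end{split}
\end{equation}

To estimate $I_i$, choose $a'$ with $a'^2=a\beta/|\beta|$. Write $a'k_i^{-1/2}G=L_1+{\rm i}L_2$ with $L_1,L_2$ real symmetric. Then
\begin{equation}\label{Q}
\begin{gathered}
Q=\sqrt h\,(L_1XX^TL_1-L_2XX^TL_2),\\
\|L_\alpha\|_\HS\le C,\qquad\|L_\alpha\|\le k_i^{-1/2}.
\end{gathered}
\end{equation}

\step{Step 3.2. A quartic polynomial.}
Let $X',X''$ be copies of any two columns, independent of each other and of $A$. Define
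\[
\Phi_4(M)=\E(X'^TMX'')^4-3\|M\|_\HS^4 .
\]
By \eqref{hwp}, $|\Phi_4(M)|\le C\|M\|_\HS^4$. Put $f=\E_X(X'^TQX'')^2$, where only $X$ is averaged. By isotropy, $\E_{X',X''}f=\E_X\|Q\|_\HS^2$. For $\Phi=\Phi_4$ we therefore have
\[
I_i=6\,{\rm Cov}_{X',X''}\big((X'^TPX'')^2,f\big)-12\,\E_X(\Tr PQ)^2 .
\]
The last term is $O(|\beta|^2)$. By \eqref{Q}, $f/h$ is a signed sum of four terms $X'^TL_\alpha WL_\gamma X'$, where
\[
W=\E_X\big[\langle X,L_\alpha X''\rangle\langle X,L_\gamma X''\rangle XX^T\big].
\]
H\"older's inequality gives $\|W\|\le C|L_\alpha X''|\,|L_\gamma X''|$. Also $\|L_\alpha WL_\gamma\|_\HS\le Ck_i^{-1/2}\|W\|$. By \eqref{hwp}, $\E_{X''}{\rm Var}_{X'}f\le Ch^2/k_i$. The same holds with $X'$ and $X''$ exchanged, so ${\rm Var}f\le Ch^2/k_i$ by the Efron--Stein inequality. Thus $|I_i|\le Ch_ik_i^{-1/2}$, and \eqref{poly} gives
\begin{equation}\label{quartic}
\big\|\chi_j\Phi_4(\re(aU_j))\big\|_{\psi_1}\le C\big((k_j/k_0)^2+\theta_j\big)\quad\text{for all }j.
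\end{equation}

\step{Step 3.3. The form $\K_j$.}
Fix $j$ and take $\Phi=\K_j$, so that $I_i=\E_X\K_j(Q)$. Let $X'$ be a copy of $X_j$ and $X''$ a copy of $X_i$. For fixed $Q$, the number $\K_j(Q)$ is $\E(X'^TQX')^2$ minus the same expectation for a standard gaussian vector. Use \eqref{Q} and the identity
\[
(t_1^2-t_2^2)^2=\tfrac43(t_1^4+t_2^4)-\tfrac16\big((t_1+t_2)^4+(t_1-t_2)^4\big).
\]
They show that $I_i/h$ is a linear combination, with absolute coefficients, of the numbers
\[
\E(X'^TLX)^4-3\E|LX|^4=\Phi_4(L)-3\E q(L^2)^2=\Phi_4(L)+O(1/k_i),
\]
where $L$ is one of $L_1$, $L_2$, $(L_1\pm L_2)/\sqrt2$. By \eqref{UG}, each such $L$ lies within Hilbert--Schmidt distance $C|\beta|$ of $\re(a''U_i)$, for a deterministic $a''$ with $|a''|=1$. So \eqref{quartic} gives $\|\chi_iI_i\|_{\psi_1}\le Ch_i((k_i/k_0)^2+\theta_i)$. Inserting this in \eqref{poly} with $m=2$, we get
\[
\big\|\chi_j\K_j(\re(aU_j))\big\|_{\psi_1}\le C(k_j/k_0+\theta_j).
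\]
Together with the last bound in \eqref{UG}, this proves \eqref{fourth}.

\step{Conclusion of Step 3.}
Put
\[
\Sigma=\sum_j\chi_j\big(|\im\K_j(B_j)|+|\K_j(\im B_j)|\big).
\]
We have $\im\K_j(B)=\K_j(\re(e^{-{\rm i}\pi/4}B))-\K_j(\re(e^{{\rm i}\pi/4}B))$, so \eqref{fourth} applies to every term. The terms with $k^5\le k_j\le k_0/k^2$ therefore have a sum of $\psi_1$-norm at most $C/k^2$. Each remaining term is at most $Ch_j$, and these add up to at most $C\log k$. Hence
\begin{equation}\label{Sigma}
\P(\Sigma>C\log k)\le2e^{-k^2}.
\end{equation}

\step{Step 4. The counting function.}
Define
\[
\Theta_j=\im\Big(\Tr\log(S_j-z_j)-\int\log(t-z_j)\,d\mu_j(t)\Big),\qquad\Theta_0=0 .
\]
For real $t$ we have
\[
\Big|\pi\one\{t\le s^2\}+\arg(t-z)+\re\frac{\eta_n}{t-z}\Big|\le C\im\frac{\eta_n}{t-z}.
\]
Indeed, with $\tau=(t-s^2)/\eta_n$, the left side is bounded and is $O(|\tau|^{-3})$ at infinity, while the right side is $C/(1+\tau^2)$. Sum this over the eigenvalues of $S_n$, and integrate it against $\mu_n$. The $N-n$ trivial zero eigenvalues cancel the atom, and we obtain
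\begin{equation}\label{smooth}
\big|\pi(\N(s)-F(s))+\Theta_n\big|\le C(k+|Y_n|).
\end{equation}

Return to the notation of Step 1. We have
\begin{multline*}
\Tr\log(S_{j-1}-z_{j-1})-\Tr\log(S_{j-1}-z_j)=\Tr\log(1+\beta G)\\
=v+\beta\tilde Y-\tfrac12\beta^2\tau_2+O(|\beta|^2).
\end{multline*}
The determinant formula for a rank-one perturbation gives
\begin{multline*}
\Tr\log(S_j-z_j)-\Tr\log(S_{j-1}-z_j)=\log(1+X^TGX/\eta_j)\\
=\log(1+w)+\log(1+\beta\tilde Y)+\log(1+q(B)).
\end{multline*}
In the first equality the branches agree, because both sides are analytic in $z_j\in\C_+$ and vanish at ${\rm i}\infty$. In the second they agree, because $1+w$, $1+T_{j-1}(z_j)$ and $1+X^TGX/\eta_j$ all have arguments in $[0,\pi)$. By Proposition \ref{det}(3) and \eqref{size},
\[
\Theta_j-\Theta_{j-1}=q(\im B)+\rho_j+\tfrac12\im\Tr B^2+O(|\beta|^2y^2),
\]
where $\rho_j=\arg(1+q(B))-\im q(B)$.

Since the argument is bounded, Taylor's formula gives
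\[
|\rho_j|\le C\min(Z,Z^2),\qquad\big|\rho_j+\tfrac12\im(q(B)^2)\big|\le CZ^3 .
\]
The second bound shows that
\[
\E_{j-1}\rho_j=-\im\Tr B^2-\tfrac12\im\K_j(B)+O(h^{3/2}).
\]
By the first bound, \eqref{min} and Lemma \ref{bern}(2) with $\lambda=ck$, we have $|\sum\chi_j(\rho_j-\E_{j-1}\rho_j)|\le k$ with probability at least $1-4e^{-ck^2}$. On $\{\chi_n=1\}$ we also have $\sum|\beta_j|^2(1+|Y_{j-1}|)^2\le Ck$.

Now sum over $j$ and use \eqref{omega}, \eqref{sums} and \eqref{Sigma}. We get $|\Theta_n-\M|\le Ck$ with probability at least $1-Ce^{-ck^2}$. With \eqref{smooth}, this is the first inequality of the claim. The other two follow from \eqref{sums} and \eqref{Sigma}.
\end{proof}

\section{Proof of Theorem \ref{edge}}

We count the eigenvalues of $S_j$ above a barrier that moves slightly faster than they do. The errors are controlled by Theorem \ref{main} and \eqref{local}. Apart from $S_j,T_j,q_j,w_j,x_j^+$, the notation in this section is local.

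\begin{proof}[Proof of Theorem \ref{edge}]
{\bf Step 1. Reduction to thresholds near the edge.}
The set of $m\times n$ matrices $U$ with $\|U\|\le1$ has a $\frac12$-net of size at most $5^{mn}$ in the operator norm. Some $U$ in the net satisfies $\|UA\|_\HS^2\ge ms_m(A)^2/4$. For fixed $U$, \eqref{hwp} and Lemma \ref{bern}(1), applied to each column, give $\E\exp(c\|UA\|_\HS^2)\le e^{Cmn}$. Hence $\P(s_m(A)>s)\le e^{Cmn-cms^2}$, which settles the case $s\ge C\sqrt n$. By monotonicity, it remains to prove for $0<\vv\le1$ that
\begin{equation}\label{goal}
\P\big(s_m(A)^2>(4+\vv)n\big)\le Ce^{-cmk},\qquad k=n\vv^{3/2}.
\end{equation}
We may assume that $k$ exceeds a large constant.

\step{Step 2. The barrier.}
Put $t_j=n-j+\sqrt\vv\,n$, $\kappa_j=t_j^2/(144n)$ and $k_j=t_j^3/n^2$. Then $k\le k_j\le C\kappa_j$, $\kappa_j\le n/36$, and
\begin{equation}\label{ksum}
\sum_j\kappa_j^{-2}\le C/k,\qquad\sum_j\sqrt{k_j}\,\kappa_j^{-2}\le C/\sqrt k .
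\end{equation}
Fix a non-decreasing $C^2$ function $\varphi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Since $\varphi\ge0$ and $\varphi''$ is bounded, $\varphi'^2\le C\varphi$. Let
\[
f_j(t)=\varphi\big((t-x_j^+)/\kappa_j\big),\qquad W_j=\Tr f_j(S_j).
\]
Then $W_0=0$, and the event in \eqref{goal} implies $W_n\ge m$.

Fix $j\ge1$. Write $\kappa=\kappa_j$, $x=x_j^++\kappa$ and $\delta=1/(1+w_j(x))$. At the real point $x$, equation \eqref{mp} gives
\[
-\sqrt{n/j}<v<0,\qquad\delta=1+|v|,\qquad\sqrt n-\sqrt j\,|v|=\sqrt{\kappa|v|}.
\]
Hence $\frac14\le|v|\le\min(\sqrt{n/j},n/\kappa)\le C$, and
\[
w_j'(x)=\frac{v^2}{\delta^2(n-jv^2)}\le\frac2{\sqrt{n\kappa}}\le\frac{k_j}{\kappa^2}.
\]
Since $x_j^+-x_{j-1}^+\ge1+\sqrt{n/j}$, we also have
\[
x_j^+-x_{j-1}^+-\delta\ge\sqrt{\kappa|v|/j}\ge\frac{t_j}{24n}\ge2(\kappa_{j-1}-\kappa_j).
\]
It follows that
\begin{equation}\label{shift}
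f_{j-1}(t)\ge f_j(t+\delta)\ge f_j(t)\quad\text{for all }t .
\end{equation}

\step{Step 3. Adding one column.}
Write $S=S_{j-1}$, $X=X_j$, $q=q_j$ and $f=f_j$. Let $P$ be the spectral projection of $S$ for the interval $(x-\kappa/2,\infty)$. Let $R$ equal $(S-x)^{-1}$ on the range of $I-P$, and $0$ on the range of $P$. Put
\[
Z=Z_j=1+\Tr P+\kappa|\Tr R-w_j(x)|+\kappa^2|\Tr R^2-w_j'(x)|.
\]
We first check that $\|Z\|_{\psi_2}\le C$. For $\Tr P$ this is \eqref{count}, applied to the first $j-1$ columns at a point where $\ell=0$. The function $g(\zeta)=\Tr((I-P)(S-\zeta)^{-1})-w_j(\zeta)$ is analytic for $|\zeta-x|<\kappa/2$. By \eqref{local} and the bound on $\Tr P$, we have $\|g(\zeta)\im\zeta\|_{\psi_2}\le C$. Apply Cauchy's formula on $|\zeta-x|=\kappa/4$ to $g(\zeta)(1-16(\zeta-x)^2/\kappa^2)$. The second factor has modulus $8|\im\zeta|/\kappa$ there, so $\kappa g(x)$ and $\kappa^2g'(x)$ have bounded $\psi_2$-norms.

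Next we show that, for $0\le\lambda\le c\kappa$,
\begin{equation}\label{onestep}
\log\E_{j-1}e^{\lambda(W_j-W_{j-1})}\le\frac{C\lambda}{\kappa^2}\Big(Z^2+\big(\lambda+\sqrt{k_j}\big)(1+W_{j-1})\Big).
\end{equation}
Interlacing gives $W_j\le\Tr f(S)+1$, and \eqref{shift} gives $\Tr f(S)\le W_{j-1}$. So \eqref{onestep} holds if $Z>c_1\kappa$, where $c_1$ is a small constant.

Suppose $Z\le c_1\kappa$, and condition on $X_1,\dots,X_{j-1}$. Then $\delta':=1/(1+\Tr R)=\delta+O(Z/\kappa)\asymp1$. We also have
\begin{gather*}
\|R\|\le2/\kappa,\qquad\|R\|_\HS^2\le(k_j+Z)/\kappa^2\le C/\kappa,\qquad\|f'(S)\|\le C/\kappa,\\
\Tr f'(S)\le CZ/\kappa,\qquad\|f'(S)\|_\HS^2\le C\min(Z,W_{j-1})/\kappa^2 .
\end{gather*}
Let $\alpha=1+X^TRX$, $\mathcal G=\{|q(R)|\le1/(2\delta')\}$ and $\psi=\one_{\mathcal G}/\alpha$. Then
\[
0\le\psi\le C,\qquad|\psi-\delta'|\le C|q(R)|,\qquad|\psi-\delta'+\delta'^2q(R)|\le Cq(R)^2 .
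\]

Let $t\ge x$ not be an eigenvalue of $S$. Adding $XX^T$ increases the number of eigenvalues above $t$ by one exactly when $1+X^T(S-t)^{-1}X<0$. This expression is at least $\alpha+X^TP(S-t)^{-1}PX$. So on $\mathcal G$, the matrix $S+XX^T$ has no more eigenvalues above $t$ than $S+\psi PXX^TP$ has. The second derivative of $\Tr f$ in a direction $M$ is at most $\|f''\|_\infty\|M\|_\HS^2$. Hence, on $\mathcal G$,
\[
W_j\le\Tr f(S)+\psi X^Tf'(S)X+C|PX|^4/\kappa^2 .
\]
By \eqref{shift}, $W_{j-1}\ge\Tr f(S)+\delta\Tr f'(S)-CZ/\kappa^2$. Using also $W_j\le\Tr f(S)+1$, we obtain $W_j-W_{j-1}\le\xi+CZ^2/\kappa^2$, where
\[
\xi=(\psi-\delta')\Tr f'(S)+\psi\,q(f'(S))+C\min\big(1,q(P)^2/\kappa^2\big)+\one_{\mathcal G^c}.
\]
By \eqref{hwp}, the last two terms have means at most $CZ/\kappa^2$ and $L_p$-norms at most $Cp/\kappa$. Here we use $\one_{\mathcal G^c}\le C\min(1,q(R)^2,q(R)^4)$. In the mean of the second term, $\psi$ may be replaced by $\psi-\delta'$. Therefore
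\[
\E\xi\le\frac{C\big(Z+\sqrt{k_jW_{j-1}}\big)}{\kappa^2},\qquad\|\xi\|_p\le C\sqrt p\Big(\frac Z{\kappa^{3/2}}+\frac{\sqrt{W_{j-1}}}\kappa\Big)+\frac{Cp}\kappa .
\]
Lemma \ref{bern}(1) now gives \eqref{onestep}.

\step{Step 4. Summation.}
Let $\lambda_0=c_2k$ and $\lambda_j=\lambda_{j-1}/\big(1+C(\lambda_0+\sqrt{k_j})\kappa_j^{-2}\big)$. By \eqref{ksum}, $\lambda_n\ge0.9\lambda_0$ if $c_2$ is small and $k$ is large. By \eqref{onestep},
\[
\exp\Big(\lambda_j(1+W_j)-\lambda_0-C\lambda_0\sum_{i\le j}Z_i^2/\kappa_i^2\Big)
\]
is a supermartingale starting at $1$. Since $\|\sum Z_i^2/\kappa_i^2\|_{\psi_1}\le C/k$, we have $C\sum Z_i^2/\kappa_i^2\le0.4m$ with probability at least $1-2e^{-cmk}$. If this holds and $W_n\ge m$, the final value of the supermartingale is at least $e^{0.4\lambda_0m}$. Markov's inequality gives \eqref{goal}.
\end{proof}

\section{Deduction of Theorem \ref{sharp} and Corollary \ref{square}}

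\begin{proof}[Proof of Theorem \ref{sharp}]
We use the notation of the claim in Section 3. Note that $\E_{j-1}q_j(M_j)^2=2d_j+\K_j(M_j)$.

(1) Choose $k\asymp(\log\ell)^{1/4}$ by Proposition \ref{det}(4). With probability tending to $1$, the conditional variances of the increments of $\M$ add up to $(1+o(1))\log\ell$. Their conditional third absolute moments add up to at most $C\sum h_j^{3/2}\le C$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $\M/\sqrt{\log\ell}$ is asymptotically standard normal. The error $Ck$ is negligible, and the moments converge by \eqref{count}.

(2) Put $L=\log(\ell/u)$ and choose $k\asymp uL^{-1/4}$. Then $V=(1+o(1))L$ and $1\ll u^2/L\ll k^2$. Let $\Omega$ be the event in the claim. Let $\M'$ be the sum of those increments $q_j(M_j)$ for which $\sum_{i\le j}d_i\le L$. This condition is predictable, and $\M'=\M$ on $\Omega$.

Fix a real $\theta\ne0$ and put $\lambda=\theta u/L=o(k)$. Let $\Psi\ge0$ be the sum of $\log\E_{j-1}e^{\lambda q_j(M_j)}$ over the same indices, so that $\E e^{\lambda\M'-\Psi}=1$. We check that, uniformly on $\Omega$,
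\[
\Psi=(1+o(1))\lambda^2L/2 .
\]
In the gaussian case, diagonalizing $M_j$ shows that the $j$th term is $\lambda^2d_j(1+O(|\lambda|/k))$, which suffices. Suppose instead that $u=\ell^{o(1)}$. The indices with $k_j\le u^4$ have $\sum d_j=O(\log u)=o(L)$, so they contribute $o(\lambda^2L)$ by Lemma \ref{bern}(1). For the other indices $|\lambda|\sqrt{d_j}=O(1/u)$. By Taylor's formula and \eqref{hwp}, the $j$th term is then
\[
\tfrac12\lambda^2\big(2d_j+\K_j(M_j)\big)+O(\lambda^2d_j/u).
\]
Since $\sum|\K_j(M_j)|\le C\log k=o(L)$ on $\Omega$, the estimate for $\Psi$ follows.

By Lemma \ref{bern}(1), $\E e^{2\lambda\M'}\le e^{C\lambda^2L}=e^{o(k^2)}$. By the Cauchy--Schwarz inequality, $\Omega^c$ thus contributes $o(1)$ to both $\E e^{\lambda\M'}$ and $\E e^{\lambda\M'-\Psi}$. Hence
\[
\frac L{u^2}\log\E\exp\Big(\frac{\theta u\M'}L\Big)\longrightarrow\frac{\theta^2}2\quad\text{for every real }\theta.
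\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, for every fixed $y>0$,
\[
\P(\pm\M'\ge yu)=\exp\big(-(1+o(1))y^2u^2/(2L)\big).
\]
On $\Omega$ we have $\pi(\N(s)-F(s))=-\M'+o(u)$, and $\P(\Omega^c)$ is negligible on this scale. Letting $y$ tend to $\pi$ from both sides completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
For \eqref{sq1}, put $s=tl/\sqrt n$. If $s\ge\frac52\sqrt n$, apply Theorem \ref{edge} with $m=n+1-l$. Otherwise $tl\le\frac52n$, and the concavity of $F$ gives $F(s)\ge\min(n,tl/2)\ge\frac25tl$. The event then implies $F(s)-\N(s)\ge\frac25tl-l\ge tl/15$. Since $\ell(s)\le tl$, its probability is at most $2e^{-ct^2l^2}$ by \eqref{count}.

For \eqref{sq2}, note that $\gamma_l\le\sqrt n$ and $F'\ge\sqrt n/\pi$ on $[0,\frac32\sqrt n]$. If $u\le n/2$, the event implies $s_{n+1-l}(A)>\gamma_{l+u/\pi}$, or else $u/\pi\le l$ and $s_{n+1-l}(A)\le\gamma_{l-u/\pi}$. So Theorem \ref{main} applies. The range $n/2<u\le3n$ follows by monotonicity. If $u>3n$, the event implies $s_{n+1-l}(A)>u/\sqrt n$, and Theorem \ref{edge} with $m=n+1-l\ge n/2$ gives the bound $2e^{-cu^2}$.
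\end{proof}

\appendix
\section{Proof of Proposition \ref{det}}

\begin{proof}
Equation \eqref{mp} gives $\eta_j=(N|v|^{-2}-j)\im v$, so $j|v|^2<N$. Since $dv/dw=\delta^2$ and $\im v=-\im\delta$,
\[
h_j=\frac{|v|^2}{N-j|v|^2},\qquad\sigma_j=\frac{v^2}{N-jv^2},\qquad|\sigma_j|\le h_j .
\]

(1) We have $1+\sigma_j=(N-(j-1)v^2)/(N-jv^2)$, and the numbers $N-jv^2$ lie in the right half-plane. So $\sum\log(1+\sigma_j)=-\log(1-nv^2/N)$, and the imaginary part of this sum is bounded by $\pi/2$. Likewise $\sum\log(1+h_j)=-\log(1-n|v|^2/N)$. It remains to note that $\sum h_j^2\le C$.

(2) Let $\phi=\arg v$ and $\theta=k_j/k_0=1-j|v|^2/N$. Then $\sigma_j/h_j=\theta/(e^{-2{\rm i}\phi}-1+\theta)$. Therefore
\[
\frac{2\bar d_j}{h_j}=\frac{(4-2\theta)\sin^2\phi}{\theta^2\cos^2\phi+(2-\theta)^2\sin^2\phi}\asymp\frac{\sin^2\phi}{\theta^2+\sin^2\phi}.
\]
Take $k_*=k_0\sin\phi$.

(3) Fix $j$ and regard both sides as functions of $z_j\in\C_+$, with $w=w_j(z_j)$. By \eqref{mp}, both have derivative $-w$. Their difference tends to $0$ as $z_j\to{\rm i}\infty$.

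(4) Put $x=s^2$ and $\kappa=\min(x-x^-,x^+-x)$. Let $\varrho$ be the density of $\mu_n$ on $(x^-,x^+)$. With $\omega=\sqrt{n/N}\,v$, equation \eqref{mp} reads $z=N+n-\sqrt{Nn}(\omega+1/\omega)$. This maps $\omega\in\C_+$ conformally onto $\C\setminus((-\infty,x^-]\cup[x^+,\infty))$. So $w_n$ continues from $\C_+$ to the disc $|z-x|<\kappa$ with positive imaginary part. By Harnack's inequality,
\[
\im w_n(z)\asymp\im w_n(x)=\pi\varrho(x)\quad\text{for }|z-x|\le\kappa/2 .
\]
In particular $\ell(s)\ge c\kappa\varrho(x)$.

Conversely, if $\kappa=x-x^-$, then $\varrho(t)\le\varrho(x)\sqrt{2\kappa/(t-x^-)}$ on $(x^-,x)$, because $(t-x^-)/t$ is non-decreasing. If $\kappa=x^+-x$, then $\varrho\le\sqrt2\varrho(x)$ on $(x,x^+)$. Hence $\ell(s)\asymp\kappa\varrho(x)$. The point $z=x+{\rm i}\eta$ with $\eta=\kappa y/\ell(s)$ therefore has $k\asymp y$.

Finally, $(z-x^+)/(z-x^-)=((1+\omega)/(1-\omega))^2$. Let $\alpha\in(0,\pi)$ be the argument of this number. Then
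\[
e^{-V}=\frac{1-|\omega|^2}{|1-\omega^2|}=\cos\frac\alpha2\asymp\pi-\alpha .
\]
Since $\pi-\alpha=\arctan\frac\eta{x-x^-}+\arctan\frac\eta{x^+-x}\asymp\eta/\kappa$, we get $V=\log(\ell(s)/y)+O(1)$.
\end{proof}

\end{document}
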